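\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}{Hypothesis}[section]

\begin{document}

\title[Lin orbits passing a periodic orbit]{A short construction of Lin orbits
passing a periodic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Knobloch and Rie\ss{} on the existence
and uniqueness of Lin orbits near a heteroclinic chain that passes a hyperbolic
periodic orbit. The conditions on the two sides of the periodic orbit single out
two discs in a Poincar\'e section, and the orbit joining these discs is the fixed
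point of one explicit contraction. No exponential dichotomies or trichotomies and
no inclination lemma are used. The fixed point equation also yields the leading
terms of the jumps, together with their derivatives.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Heteroclinic cycles in which a periodic orbit takes part organize the snaking of
homoclinic orbits, both in reversible Hamiltonian systems \cite{BKLSW} and in
systems without special structure \cite{KrauskopfRiess,KRV}. To find the orbits
near such a cycle one would like to reduce the differential equation to finitely
many bifurcation equations.

Lin's method \cite{Lin} is one way to do so. It produces piecewise solutions, the
Lin orbits, which follow a given heteroclinic chain and may jump in prescribed
directions; the bifurcation equations state that the jumps vanish. Sharp
expansions of the jumps are due to Sandstede \cite{Sandstede}, and a version for
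maps is due to Knobloch \cite{Knobloch}. See \cite{HS} for a survey.

Periodic orbits were incorporated by Rademacher \cite{Rad05,Rad10}, who works
with exponential trichotomies and treats general networks, and by Rie\ss{}
\cite{Riess} and Knobloch and Rie\ss{} \cite{KR}, who work with Poincar\'e maps.
The main result of \cite{KR}, theorem~3.1 there, provides a unique Lin orbit for
every large number $\nu$ of turns around the periodic orbit. Its proof solves
three fixed point problems: one along the connecting orbits, one for the
Poincar\'e map, and a third that couples the first two. The first two are each
prepared by a linear theory, and the coupling requires a rescaling of time and
compatible choices of projections.

Here we prove this theorem, in the same generality, from the stable manifold
theorem, the implicit function theorem in finite dimensions and a single
contraction. The equation is
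\begin{equation}\label{eq:ode}
\dot x=f(x,\lambda),\qquad f\in C^k(\R^n\times\R^m,\R^n),\quad k\ge3,
\end{equation}
and for $\lambda=0$ it is assumed to have a heteroclinic chain
$\gamma_l\cup q_l\cup\gamma\cup q_r\cup\gamma_r$. The middle vertex $\gamma$ is a
hyperbolic periodic orbit of positive minimal period, while each of $\gamma_l$
and $\gamma_r$ is a hyperbolic equilibrium or periodic orbit. The invariant
manifolds may meet along $q_l$ and $q_r$ with any tangency and any codimension.

The proof rests on two observations. First, all conditions imposed along $q_l$
concern points of a cross-section. Because a jump is permitted, they say exactly
that the orbit arrives near $\gamma$ on a disc transverse to $W^s(\gamma)$.
Likewise the orbit has to leave on a disc transverse to $W^u(\gamma)$. Second, in
a norm with exponential weights, the equations for an orbit from the first disc
to the second form a contraction as they stand. The slopes of the discs enter
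only after multiplication by an exponentially small factor, so no coupling step
is left to do.

The ingredients have a history. That two such discs are joined by an orbit is the
geometry behind Palis' inclination lemma \cite{Palis}. Solving for the stable
coordinate forwards and for the unstable coordinate backwards is Shilnikov's idea
\cite{Shilnikov}, and we learned the use of exponential weights for this problem
from the work of Deng \cite{Deng} and Schecter \cite{Schecter}. The Poincar\'e map
and the whole formulation of the problem are taken from \cite{Riess,KR}. Closest
in spirit are \cite{BKLSW,KRV}, where, in dimensions four and three, solutions of
a Shilnikov problem in Fenichel coordinates are matched with invariant manifolds.
Our contribution is the reduction of the general theorem to two discs, and the
treatment of passage and matching in one step.

Section~\ref{sec:short} deals with a single connecting orbit. The main theorem is
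theorem~\ref{thm:main} in section~\ref{sec:long}; its proof consists of
lemmas~\ref{lem:match} and~\ref{lem:discs} and of section~\ref{sec:coupling}. In
section~\ref{sec:jumps}, which is not needed for that proof, we recover the jump
estimates for the resulting orbits. Throughout, \emph{smooth} means $C^{k-1}$,
the regularity of the projections that occur in the boundary conditions.
Statements of \cite{KR} are numbered as in the arXiv version.

\section{Lin orbits along one connection}
\label{sec:short}

We use the stable manifold theorem in the following standard form, see
\cite{SSTC}. In a $C^k$ family of diffeomorphisms or vector fields, a hyperbolic
fixed point or equilibrium persists, and its local stable and unstable manifolds
are graphs over the corresponding eigenspaces, tangent to them for $\lambda=0$, of
functions that are jointly $C^k$ in the base point and $\lambda$. For periodic
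orbits the theorem is applied to a Poincar\'e map.

Let $q$ connect $\gamma^-$ to $\gamma^+$ for $\lambda=0$, where $\gamma^\pm$ are
hyperbolic equilibria or periodic orbits. Near $q(0)$ the symbols
$W^u_\lambda(\gamma^-)$ and $W^s_\lambda(\gamma^+)$ stand for the sheets obtained
by transporting the local manifolds along $q$; we drop the index if $\lambda=0$.
Choose subspaces $U$ and $W^\pm$ with
\[
\eqalign{
T_{q(0)}W^u(\gamma^-)&=\R\dot q(0)\oplus U\oplus W^-,\cr
T_{q(0)}W^s(\gamma^+)&=\R\dot q(0)\oplus U\oplus W^+,}
\]
such that $\R\dot q(0)\oplus U$ is the intersection of the two tangent spaces. Let
$Z$ be the orthogonal complement of their sum, and put
\[
Y:=W^+\oplus W^-\oplus U\oplus Z,\qquad \Sigma:=q(0)+Y .
\]
The projection of $Y$ onto $U$ along the other summands is denoted by $P^U$. For
$u\in U$, the \emph{jump condition} on a pair of points $(x^-,x^+)$ reads
\begin{description}
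\item[($J$)] $x^\pm\in\Sigma$,\quad $x^--x^+\in Z$,\quad $P^U(x^\pm-q(0))=u$.
\end{description}
The pair is \emph{$\varepsilon$-close} if both points lie within distance
$\varepsilon$ of $q(0)$. We apply these terms to a pair of solutions of
\eref{eq:ode} by evaluating it at $t=0$.

\begin{thm}\label{thm:split}
For each sufficiently small $\varepsilon>0$ there is a $c>0$ such that, for
$\abs{u},\abs{\lambda}<c$, exactly one $\varepsilon$-close pair of solutions
$q^\pm=q^\pm(u,\lambda)$ satisfies ($J$), $q^-(0)\in W^u_\lambda(\gamma^-)$ and
$q^+(0)\in W^s_\lambda(\gamma^+)$. It depends smoothly on $(u,\lambda)$.
\end{thm}

Let $\Phi^\pm(t,s)$ be the transition matrix of the variational equation along
$q^\pm$. Let $P^+(0)$ project onto $T_{q^+(0)}W^s_\lambda(\gamma^+)$ along
$W^-\oplus Z$, let $P^-(0)$ project onto $T_{q^-(0)}W^u_\lambda(\gamma^-)$ along
$W^+\oplus Z$, and put $P^\pm(t):=\Phi^\pm(t,0)P^\pm(0)\Phi^\pm(0,t)$. All these
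objects depend smoothly on $(u,\lambda)$. Given $\omega^\pm>0$ and
$a^\pm\in\R^n$, the \emph{boundary conditions} on solutions $x^\pm$ are
\begin{description}
\item[($B^\pm$)] $\big(\id-P^\pm(\pm\omega^\pm)\big)
\big(x^\pm(\pm\omega^\pm)-q^\pm(\pm\omega^\pm)-a^\pm\big)=0$.
\end{description}
We also admit $\omega^-=\infty$ and $\omega^+=\infty$. Then ($B^-$) means
$x^-(0)\in W^u_\lambda(\gamma^-)$ and ($B^+$) means
$x^+(0)\in W^s_\lambda(\gamma^+)$, and we set the corresponding $a^\pm$ to zero.

\begin{thm}\label{thm:short}
Let $\omega^\pm\in(0,\infty]$. For each sufficiently small $\varepsilon>0$ there
is a $c>0$ such that, for $\abs{a^\pm},\abs{u},\abs{\lambda}<c$, exactly one
$\varepsilon$-close pair of solutions satisfies ($J$), ($B^-$) and ($B^+$). It
depends smoothly on $(a^-,a^+,u,\lambda)$.
\end{thm}

These are theorems~2.1 and~2.2 and corollary~2.8 of \cite{KR}.

\subsection{Matching in $\Sigma$ --- the proofs of theorems~\ref{thm:split}
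and~\ref{thm:short}}
\label{sec:match}

Let $p$ be a finite-dimensional parameter that has $u$ and $\lambda$ among its
components. A smooth map $g^\pm(x,p)$, defined for $x\in\Sigma$ near $q(0)$ and
small $p$, is called \emph{admissible} if $g^\pm(q(0),0)=0$ and if
$D_1g^\pm(q(0),0)$ is surjective with kernel $W^\pm\oplus U$.

\begin{lem}\label{lem:match}
Let $g^-$ and $g^+$ be admissible. For each sufficiently small $\varepsilon>0$
there is a $c>0$ such that, for $\abs{p}<c$, exactly one $\varepsilon$-close pair
of points satisfies ($J$) and $g^-(x^-,p)=0$, $g^+(x^+,p)=0$. It depends smoothly
on $p$ and equals $(q(0),q(0))$ for $p=0$.
\end{lem}

\begin{proof}
The pairs that satisfy ($J$) are $x^\pm=q(0)+u+w^++w^-+z^\pm$ with
$w^\pm\in W^\pm$ and $z^\pm\in Z$. At the origin, the derivative of $(g^-,g^+)$
with respect to these unknowns is
\begin{equation}\label{eq:lin}
(w^+,z^-,w^-,z^+)\mapsto\big(D_1g^-\,(w^++z^-),\;D_1g^+\,(w^-+z^+)\big).
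\end{equation}
It is invertible, because $W^\mp\oplus Z$ is a complement of $\ker D_1g^\pm$ in
$Y$. The implicit function theorem gives the claim.
\end{proof}

\begin{proof}[Proof of theorems~\ref{thm:split} and~\ref{thm:short}]
It suffices to write ($B^\pm$) as $g^\pm(x^\pm(0),p)=0$ with admissible $g^\pm$.
We do this for ($B^+$); the other sign is symmetric.

Let $\omega^+=\infty$. The trace of $W^s_\lambda(\gamma^+)$ in $\Sigma$ is the
graph of a $C^k$ function from $W^+\oplus U$ to $W^-\oplus Z$, tangent to
$W^+\oplus U$ at $q(0)$ for $\lambda=0$. Take for $g^+$ the
$(W^-\oplus Z)$-component of $x-q(0)$ minus this function. This proves
theorem~\ref{thm:split}, so $q^\pm$ and $P^\pm$ are now defined.

Let $\omega^+<\infty$. With $\phi^t$ the flow of \eref{eq:ode}, take
\[
g^+(x,p):=\big(\id-P^+(0)\big)\,\Phi^+(0,\omega^+)
\big(\phi^{\omega^+}(x,\lambda)-q^+(\omega^+)-a^+\big)\in W^-\oplus Z .
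\]
By the definition of $P^+(t)$, the equation $g^+=0$ is equivalent to ($B^+$). At
$(q(0),0)$ the derivative of $\phi^{\omega^+}$ is $\Phi^+(\omega^+,0)$. Hence
$D_1g^+(q(0),0)$ is the restriction of $\id-P^+(0)$ to $Y$, that is, the
projection onto $W^-\oplus Z$ along $W^+\oplus U$.
\end{proof}

\section{Passing the periodic orbit}
\label{sec:long}

We turn to the chain $\gamma_l\cup q_l\cup\gamma\cup q_r\cup\gamma_r$. The objects
of section~\ref{sec:short} that belong to $q_l$ and $q_r$ carry the subscripts $l$
and $r$. We write ($B_l$) for the condition ($B^-$) of $q_l$ and ($B_r$) for the
condition ($B^+$) of $q_r$, and we collect the parameters in
\[
p:=(a^-,a^+,u_l,u_r,\lambda).
\]

Let $\Pi(\cdot,\lambda)$ be the Poincar\'e map of a section $\Sigma_\gamma$ of
$\gamma$. Subtracting the graph functions of the stable manifold theorem, we
obtain $\lambda$-dependent $C^k$ coordinates $y=(\zeta,\eta)$ on $\Sigma_\gamma$
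in which the local stable manifold is $\{\eta=0\}$ and the local unstable manifold
is $\{\zeta=0\}$. By invariance, the first component of $\Pi$ vanishes for
$\zeta=0$ and the second for $\eta=0$. Hadamard's lemma therefore gives
\begin{equation}\label{eq:Pi}
\Pi(y,\lambda)=\big(A(y,\lambda)\,\zeta,\;B(y,\lambda)^{-1}\eta\big)
\end{equation}
near $y=0$, with smooth matrix functions $A$ and $B$. The eigenvalues of $A(0,0)$
are the stable Floquet multipliers of $\gamma$, and those of $B(0,0)$ are the
reciprocals of the unstable ones. So there are norms on the two factors and a
$\theta\in(0,1)$ with $\abs{A(0,0)},\abs{B(0,0)}<\theta^2$. Put
$\abs{y}:=\max\{\abs{\zeta},\abs{\eta}\}$. We fix $r>0$ so small that, for small
$\lambda$, both $\Pi$ and $\Pi^{-1}$ are defined near $V:=\{\abs{y}\le r\}$ and
\begin{equation}\label{eq:small}
\abs{A}+r\abs{D_1A}\le\theta^2,\qquad \abs{B}+r\abs{D_1B}\le\theta^2
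\qquad\mbox{on }V.
\end{equation}

Next we fix times $\Omega^\pm>0$ at which $q_l$ and $q_r$ meet $\Sigma_\gamma$ in
points
\[
q_l(\Omega^+)=(\zeta_*,0),\qquad q_r(-\Omega^-)=(0,\eta_*),\qquad
0<\abs{\zeta_*},\abs{\eta_*}<r .
\]
Following the flow for a time close to $\Omega^+$, respectively $-\Omega^-$,
defines local $C^k$ diffeomorphisms
$\Pi_l(\cdot,\lambda):\Sigma_l\to\Sigma_\gamma$ and
$\Pi_r(\cdot,\lambda):\Sigma_r\to\Sigma_\gamma$ near $q_l(0)$ and $q_r(0)$.

\begin{defn}\label{def:turns}
A solution $x_m$ on $[0,\tau]$ \emph{makes $\nu$ turns} if it runs from $\Sigma_l$
to $y_0=\Pi_l(x_m(0),\lambda)$, then through the iterates
$y_j=\Pi^j(y_0,\lambda)$, $0\le j\le\nu$, all of which lie in $V$, and then from
$y_\nu=\Pi_r(x_m(\tau),\lambda)$ to $\Sigma_r$. The time $\tau$ is the sum of
these $\nu+2$ flight times.
\end{defn}

\begin{thm}\label{thm:main}
Let $\omega^\pm\in(0,\infty]$. For each sufficiently small $\varepsilon>0$ there
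are $c,N>0$ with the following property. For $\abs{p}\le c$ and every integer
$\nu>N$ there are exactly one time $\tau$ and one triple $(x_l,x_m,x_r)$ of
solutions of \eref{eq:ode} such that
\begin{enumerate}
\item $x_m$ makes $\nu$ turns on $[0,\tau]$;
\item the pairs $(x_l(0),x_m(0))$ in $\Sigma_l$ and $(x_m(\tau),x_r(0))$ in
$\Sigma_r$ are $\varepsilon$-close and satisfy ($J$) with $u_l$ and $u_r$,
respectively;
\item $x_l$ satisfies ($B_l$) and $x_r$ satisfies ($B_r$).
\end{enumerate}
For each $\nu$, the time $\tau$ and the triple depend smoothly on $p$.
\end{thm}

For finite $\omega^\pm$ this is theorem~3.1 of \cite{KR}, and for
$\omega^\pm=\infty$ it is corollary~3.2. We have written into the statement three
requirements which uniqueness presupposes and which in \cite{KR} are part of the
construction: closeness to the chain, the meaning of $\nu$ as the length of a
$\Pi$-orbit, and the prescription of the $U$-components (condition ($J_v$) there).
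Another choice of $\Omega^\pm$ only shifts $\nu$ by a constant.

\subsection{The orbit between two discs}
\label{sec:discs}

For an orbit $y_j=(\zeta_j,\eta_j)$, $0\le j\le\nu$, of $\Pi$ we consider the
boundary conditions
\begin{equation}\label{eq:bc}
\zeta_0=h_l(\eta_0,p),\qquad \eta_\nu=h_r(\zeta_\nu,p).
\end{equation}

\begin{lem}\label{lem:discs}
Let $c>0$ be so small that \eref{eq:small} holds for $\abs{p}\le c$. Let
$h_l(\eta,p)$ and $h_r(\zeta,p)$ be smooth for
$\abs{\eta},\abs{\zeta},\abs{p}\le c$, with $\abs{h_l},\abs{h_r}<r$. There is an
$N$ such that, for $\nu>N$ and $\abs{p}\le c$, exactly one $\Pi$-orbit
$y_0,\dots,y_\nu$ in $V$ satisfies \eref{eq:bc}. It depends smoothly on $p$.
Moreover, every $\Pi$-orbit $y_0,\dots,y_\nu$ in $V$ satisfies
\begin{equation}\label{eq:decay}
\abs{\zeta_j}\le r\theta^j,\qquad \abs{\eta_j}\le r\theta^{\nu-j}.
\end{equation}
\end{lem}

\begin{proof}
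We omit $p$ and $\lambda$. By \eref{eq:Pi}, a sequence in $V$ is an orbit if and
only if
\begin{equation}\label{eq:orbit}
\zeta_{j+1}=A(y_j)\,\zeta_j,\qquad \eta_j=B(y_j)\,\eta_{j+1},\qquad 0\le j<\nu .
\end{equation}
This and \eref{eq:small} imply \eref{eq:decay}. The sequences
$y=(y_0,\dots,y_\nu)$ that obey \eref{eq:decay} have their entries in $V$, and
they form the closed ball $\cB$ of radius $r$ for the norm
\[
\norm{y}:=\max_{0\le j\le\nu}\,
\max\big\{\theta^{-j}\abs{\zeta_j},\;\theta^{j-\nu}\abs{\eta_j}\big\}.
\]
Let $L$ bound $\abs{D_1h_l}$ and $\abs{D_1h_r}$, and choose $N$ with
$r\theta^N\le c$ and $L\theta^N\le\theta$. The equations \eref{eq:bc} and
\eref{eq:orbit} have each of the unknowns $\zeta_j,\eta_j$ exactly once on the
left. Their right-hand sides thus define a map $\cF$ on $\cB$, and the orbits we
are looking for are precisely its fixed points.

By \eref{eq:small} and $\abs{h_l},\abs{h_r}<r$, the map $\cF$ sends $\cB$ into its
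interior. Now differentiate $\cF$ at $y\in\cB$ in a direction $y'$ with
$\norm{y'}\le1$, so that $\abs{\zeta'_j}\le\theta^j$,
$\abs{\eta'_j}\le\theta^{\nu-j}$ and $\abs{y'_j}\le1$. The components of
$D\cF(y)y'$ are bounded as follows:
\[
\begin{array}{ll}
\zeta_{j+1}\mbox{-component:}&
(\abs{A}+r\abs{D_1A})\,\theta^j\le\theta\cdot\theta^{j+1},\\[1ex]
\eta_j\mbox{-component, }j<\nu\mbox{:}&
(\abs{B}+r\abs{D_1B})\,\theta^{\nu-j-1}\le\theta\cdot\theta^{\nu-j},\\[1ex]
\zeta_0\mbox{- and }\eta_\nu\mbox{-components:}\quad& L\theta^\nu\le\theta .
\end{array}
\]
Hence $\norm{D\cF}\le\theta$ on the convex set $\cB$, and $\cF$ has exactly one
fixed point. Since $\id-D\cF$ is invertible, the implicit function theorem shows
that the fixed point is smooth in $p$.
\end{proof}

\subsection{The two discs --- the proof of theorem~\ref{thm:main}}
\label{sec:coupling}

\begin{proof}[Proof of theorem~\ref{thm:main}]
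Write $\Pi_l=(\Pi_l^s,\Pi_l^u)$ in the coordinates $(\zeta,\eta)$. In $\Sigma_l$
let $g^-$ be the admissible map that expresses ($B_l$), and put
\[
g^+(x,\eta,p):=\Pi_l^u(x,\lambda)-\eta ,
\]
regarding $\eta$ as a further parameter. This map is admissible, because
$\Pi_l(\cdot,0)$ is a local diffeomorphism that takes the trace of $W^s(\gamma)$,
with tangent space $W_l^+\oplus U_l$, to $\{\eta=0\}$. Lemma~\ref{lem:match} gives
a smooth pair $X_l^\pm(\eta,p)$. Set
\[
h_l(\eta,p):=\Pi_l^s\big(X_l^+(\eta,p),\lambda\big).
\]
Since $h_l(0,0)=\zeta_*$, we have $\abs{h_l}<r$ for $\abs{\eta},\abs{p}\le c$ if
$c$ is small. For such $\eta$ and $p$, lemma~\ref{lem:match} says the following.
\begin{quote}
An $\varepsilon$-close pair $(x^-,x^+)$ in $\Sigma_l$ with ($J$), ($B_l$) and
$\Pi_l(x^+,\lambda)=(\zeta,\eta)$ exists if and only if $\zeta=h_l(\eta,p)$, and
it then equals $X_l^\pm(\eta,p)$.
\end{quote}
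In $\Sigma_r$ we use $g^-(x,\zeta,p):=\Pi_r^s(x,\lambda)-\zeta$ and the map $g^+$
that expresses ($B_r$). This gives a pair $X_r^\pm(\zeta,p)$, the function
$h_r:=\Pi_r^u(X_r^-,\lambda)$, and the symmetric statement.

Take $N$ from lemma~\ref{lem:discs}. If a triple satisfies (i)--(iii), its
$\Pi$-orbit lies in $V$, so $\abs{\eta_0},\abs{\zeta_\nu}\le r\theta^\nu\le c$. By
the two statements above this orbit satisfies \eref{eq:bc}, and
\begin{equation}\label{eq:triple}
\fl\qquad
(x_l(0),x_m(0))=(X_l^-,X_l^+)(\eta_0,p),\qquad
(x_m(\tau),x_r(0))=(X_r^-,X_r^+)(\zeta_\nu,p).
\end{equation}
Conversely, an orbit in $V$ that satisfies \eref{eq:bc} defines, through
\eref{eq:triple} and definition~\ref{def:turns}, a time $\tau$ and a triple with
(i)--(iii). By lemma~\ref{lem:discs} there is exactly one such orbit. It is smooth
in $p$, and so are the points \eref{eq:triple} and the flight times.
\end{proof}

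As $p\to0$ and $\nu\to\infty$, the points $y_0$ and $y_\nu$ tend to
$(\zeta_*,0)$ and $(0,\eta_*)$. Together with \eref{eq:decay} this shows that the
whole of $x_m$ approaches $q_l\cup\gamma\cup q_r$.

\subsection{The size of the jumps}
\label{sec:jumps}

The jumps of the triple in theorem~\ref{thm:main} are
\[
\Xi_l(\nu,p):=x_l(0)-x_m(0)\in Z_l,\qquad \Xi_r(\nu,p):=x_m(\tau)-x_r(0)\in Z_r .
\]
We compare them with the splittings
$\xi^\infty_i(u_i,\lambda):=q_i^-(0)-q_i^+(0)$, $i=l,r$, of the invariant
manifolds.

\begin{hyp}\label{hyp:lead}
{\rm Exactly one unstable Floquet multiplier $\mu^u$ of $\gamma$ has least
modulus, and exactly one stable multiplier $\mu^s$ has greatest modulus. Both are
real and algebraically simple.}
\end{hyp}

\begin{thm}\label{thm:jumps}
Assume hypothesis~\ref{hyp:lead}. If $c$ is small enough, there are $C^{k-2}$
functions $c_l$ and $c_r$ with values in $Z_l$ and $Z_r$ such that
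\[
\eqalign{
\Xi_l(\nu,p)&=\xi_l^\infty(u_l,\lambda)+\cO(\abs{a^-})
+\mu^u(\lambda)^{-\nu}\big(c_l(p)+o(1)\big),\cr
\Xi_r(\nu,p)&=\xi_r^\infty(u_r,\lambda)+\cO(\abs{a^+})
+\mu^s(\lambda)^{\nu}\big(c_r(p)+o(1)\big).}
\]
The $\cO$-terms are smooth and independent of $\nu$, and the $o$-terms tend to
zero in $C^{k-2}(\{\abs{p}\le c\})$ as $\nu\to\infty$. If $n=3$ and
$\dim Z_i=1$, then $c_i(0)\ne0$.
\end{thm}

This covers the estimates in lemma~3.11 and corollaries~3.12 and~3.13 of
\cite{KR}. The formula for $\Xi_l$ uses only the assumption on $\mu^u$, and that
for $\Xi_r$ only the assumption on $\mu^s$. No non-flip condition is needed. Below,
$C$ denotes constants independent of $\nu$ and $p$.

\begin{lem}\label{lem:limit}
Assume hypothesis~\ref{hyp:lead} and let $c$ be small. For the orbit of
lemma~\ref{lem:discs}, the functions $\eta_0$ and $\zeta_\nu$ of $p$ tend to zero
in $C^{k-1}$, and $(\mu^u)^\nu\eta_0$ and $(\mu^s)^{-\nu}\zeta_\nu$ converge in
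$C^{k-2}$, as $\nu\to\infty$.
\end{lem}

\begin{proof}
In the variables $\theta^{-j}\zeta_j$ and $\theta^{j-\nu}\eta_j$ our norm is the
maximum norm. Each component of $\cF$ then depends on $p$ and at most two entries
of $y$, and its derivatives up to order $k-1$ are bounded independently of $j$ and
$\nu$. Since $\norm{(\id-D_y\cF)^{-1}}\le(1-\theta)^{-1}$, repeated
differentiation of $y=\cF(y,p)$ gives
\begin{equation}\label{eq:der}
\norm{D_p^iy}\le C,\qquad 0\le i\le k-1 .
\end{equation}
This proves the first assertion. For the second, put
$G(y):=\mu^u(\lambda)B(y,\lambda)$. By \eref{eq:orbit},
\begin{equation}\label{eq:prod}
e_\nu:=(\mu^u)^\nu\eta_0=G(y_0)\,G(y_1)\cdots G(y_{\nu-1})\,\eta_\nu .
\end{equation}
Hypothesis~\ref{hyp:lead} yields $G(0)^j=E+\cO(\rho^j)$, uniformly for small
$\lambda$, with a projection $E=E(\lambda)$ and some $\rho<1$. In the uniformly
equivalent norm $\sup_{j\ge0}\abs{G(0)^jv}$, the matrix $G(y)$ has norm at most
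$1+C\abs{y}$. So for finite sequences in $V$ with
$\sum\abs{y_j},\sum\abs{\tilde y_j}\le2r/(1-\theta)$ we get
\begin{equation}\label{eq:tele}
\fl\qquad
\Big\vert\prod_jG(y_j)\Big\vert\le C,\qquad
\Big\vert\prod_jG(y_j)-\prod_jG(\tilde y_j)\Big\vert
\le C\sum_j\abs{y_j-\tilde y_j},
\end{equation}
the second bound by telescoping. By \eref{eq:decay} this applies to every block of
consecutive factors in \eref{eq:prod}. Leibniz' rule and \eref{eq:der} now give
$\norm{e_\nu}_{C^{k-1}}\le C\nu^{k-1}$.

Next compare the orbits $y$ and $\tilde y$ that belong to $\nu$ and $\nu+1$. By
\eref{eq:bc} and \eref{eq:decay}, their first points differ by
$\cO(\theta^\nu)$, and so do their last points. If $\Lambda>1$ is a Lipschitz
constant of $\Pi$ and $\Pi^{-1}$ on $V$, it follows that
\[
\abs{y_j-\tilde y_j}+\abs{y_{\nu-j}-\tilde y_{\nu+1-j}}\le C\Lambda^j\theta^\nu,
\qquad 0\le j\le\nu .
\]
Fix $\delta\in(0,1/3)$ with $\Lambda^\delta\theta<1$, and let
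$\ell:=\lfloor\delta\nu\rfloor$. Split each of the two products into its first
$\ell$ factors, its last $\ell$ factors and a middle block. By \eref{eq:tele},
corresponding outer blocks differ by $\cO(\Lambda^\ell\theta^\nu)$. Comparing with
the zero sequence and using \eref{eq:decay}, we see that both middle blocks equal
$E+\cO(\theta^\ell+\rho^\ell)$. Therefore
$\abs{e_{\nu+1}-e_\nu}\le C\sigma^\nu$ for some $\sigma<1$.

On a closed ball one has the interpolation inequality
\cite[appendix~A]{Hormander}
\[
\norm{v}_{C^{k-2}}\le C\,\norm{v}_{C^0}^{1/(k-1)}\,
\norm{v}_{C^{k-1}}^{(k-2)/(k-1)} .
\]
It gives $\norm{e_{\nu+1}-e_\nu}_{C^{k-2}}\le C\sigma^{\nu/(k-1)}\nu^{k-2}$, which
is summable. Hence $e_\nu$ converges in $C^{k-2}$. The same argument applies to
$(\mu^s)^{-\nu}\zeta_\nu=G(y_{\nu-1})\cdots G(y_0)\,\zeta_0$ with $G:=A/\mu^s$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:jumps}]
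We treat $\Xi_l$, the case of $\Xi_r$ being symmetric. By \eref{eq:triple},
$\Xi_l=S(\eta_0,p)$ with the smooth function $S:=X_l^--X_l^+$, which does not
depend on $\nu$. For $\eta=0$ and $a^-=0$ the pair $q_l^\pm(0)$ solves the
equations that define $X_l^\pm$. Hence
$S(0,p)=\xi_l^\infty(u_l,\lambda)+\cO(\abs{a^-})$. Further,
\[
(\mu^u)^\nu\big(S(\eta_0,p)-S(0,p)\big)
=\Big(\int_0^1D_1S(s\eta_0,p)\,\rmd s\Big)\,e_\nu .
\]
By lemma~\ref{lem:limit} the right-hand side converges in $C^{k-2}$ to
$c_l(p):=D_1S(0,p)\,e(p)$, where $e:=\lim e_\nu$.

Finally let $n=3$ and $\dim Z_l=1$. Then $\eta$ and $G$ are scalar. As $G$ has no
zeros in $V$ and $G(0)=1$, we have $\abs{G(y)}\ge\rme^{-C\abs{y}}$. For $p=0$ we
also have $\eta_\nu\to\eta_*\ne0$, so $e(0)\ne0$ by \eref{eq:decay} and
\eref{eq:prod}. By \eref{eq:lin}, a variation of $\eta$ leaves $w^+$ and $z^-$
unchanged to first order, while $w^-+z^+$ ranges over all of $W_l^-\oplus Z_l$.
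Since $S=z^--z^+$, the map $D_1S(0,0)$ is onto $Z_l$. Thus $c_l(0)\ne0$.
\end{proof}

\section{Concluding remarks}

The only part of a long Lin orbit whose length grows with $\nu$ is its stay near
$\gamma$, and only this part calls for an estimate. Everything else happens in
fixed time or inside an invariant manifold, and is settled by
lemma~\ref{lem:match}. This is why the centre direction of the periodic orbit
never appears in the proof.

As in theorem~3.1 of \cite{KR}, the times $\omega^\pm$ are fixed, and our constants
may depend on them. We have not reproved the auxiliary estimates for short segments
that are stated there uniformly in $\omega^\pm$, since we do not need them. Nor
have we revisited the applications to equilibrium-to-periodic cycles.

Lemma~\ref{lem:match} allows maps of the kind used in section~\ref{sec:coupling}
on both sides of $\Sigma$ at once. It would be interesting to see how much of the
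theory for general networks \cite{Rad10} can be obtained in this way from one
contraction over the whole itinerary.

\end{document}
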